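\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\mono}{\rightarrowtail}
\newcommand{\repi}{\twoheadrightarrow}
\newcommand{\CHLoc}{\mathbf{CHLoc}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathscr{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\WEM}{\mathbf{WEM}}
\newcommand{\EM}{\mathbf{EM}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Idl}{Idl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The embedding theorem for filtral pretoposes]{A short proof of the embedding theorem\\ for filtral pretoposes}
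\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borlido, Karazeris, Reggio and Tsamis proved that every non-trivial compatibly filtral pretopos with enough subobjects embeds into the category of compact Hausdorff locales. We give a short proof, likewise valid in any topos. Regularity of the frames of subobjects is read off from the Frobenius law, and a single lifting lemma yields both fullness and the preservation of all finite limits. We also shorten the proof of their theorem on the essential image, and extend it from spatial locales to locales with dense points. As a consequence, their classical characterisation of compact Hausdorff locales holds without the prime ideal theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Lawvere's axioms for the category of sets~\cite{Lawvere}, several familiar categories have been described in terms of their arrows alone. For compact Hausdorff spaces, Marra and Reggio~\cite{MR} gave such a description within the class of pretoposes. Its distinctive axiom is \emph{filtrality}, an abstract form of the fact that each compact Hausdorff space is a quotient of a Stone space. Their argument depends on points, as does the ordered analogue due to Marqu\`es and Reggio~\cite{MaRe}.

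In the logic of a topos points may be scarce, and spaces give way to the category $\CHLoc$ of compact Hausdorff locales. Working in this setting, Borlido, Karazeris, Reggio and Tsamis~\cite{BKRT} studied the functor $\F$ that sends an object to its lattice of subobjects, with the order reversed. For a non-trivial compatibly filtral pretopos $\K$ with enough subobjects, they showed in \cite[Theorems~5.2 and~6.3]{BKRT} that:
\begin{itemize}
\item $\F\colon\K\to\CHLoc$ is a pretopos embedding (Theorem~\ref{t:embedding} below);
\item under weak excluded middle, if the terminal object of $\K$ has all set-indexed copowers, then every closed sublocale of a spatial compact Hausdorff locale lies in the essential image of $\F$ (Theorem~\ref{t:image} below).
\end{itemize}
We give simpler proofs of both results under the same hypotheses. No result of~\cite{BKRT} or~\cite{MR} is assumed. Our arguments hold in the internal logic of any topos, except that statements marked $\WEM$ or $\EM$ use weak excluded middle or excluded middle, respectively.

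\vspace{0.5em}
We now describe the contents, indicating what is changed and what is borrowed. Section~\ref{s:prelim} lists the background, all of which is also used in~\cite{BKRT}. In Section~\ref{s:functor} we show that $\F$ takes values in $\CHLoc$. The original argument passes through nuclei, subfitness and normality, whereas we verify regularity directly. We adapt the proof that proper surjections preserve regularity (\cite{HL}; see \cite[Proposition~4.2]{KT}), replacing properness by one appeal to compactness.

The main saving occurs in Sections~\ref{s:limits} and~\ref{s:embedding}. We keep, and reprove, two observations from~\cite{BKRT}: $\F$ is bijective on subobjects, and its comparison maps for products are surjective. Together they say that any finite jointly monic family of maps into values of $\F$ comes from $\K$ after passing to a cover (Lemma~\ref{l:lifting}). Applied to a limit cone and then to a kernel pair, this shows that $\F$ preserves finite limits. Applied to a graph, it shows that $\F$ is full. This replaces the separate treatments of equalisers, products and the terminal object in \cite[\S4]{BKRT}, including the diagram chase of \cite[Lemma~4.7]{BKRT}. The computation of coproducts in \cite[Proposition~5.1]{BKRT} is not needed either. Behind the lifting lemma lies the known principle that left covering, or flat, functors preserve finite limits; see~\cite{CV} and \cite[Remark~4.8]{BKRT}. We do not invoke that principle, since faithfulness gives a direct argument of a few lines. The arguments for fullness and for closure of the image under quotients are standard in categorical logic, cf.~\cite{MakRey}.

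Section~\ref{s:image} treats the essential image. As in~\cite{BKRT}, weak excluded middle serves to produce decidable subsets, but we need no Stone--\v{C}ech compactification and only require the points to be dense. In Section~\ref{s:classical} this extra generality removes the spatiality hypothesis from \cite[Corollary~7.6]{BKRT}.

\subsection*{Notation}
Regular epimorphisms are called \emph{covers} and written $\repi$; monomorphisms are written $\mono$. Terminal objects are denoted by $\one$. Lattices have bounds $0$ and $1$, which homomorphisms preserve, and $\B(A)$ is the Boolean algebra of complemented elements of a distributive lattice $A$. As in~\cite{BKRT}, the category $\K$ is always well-powered.

\section{Preliminaries}\label{s:prelim}

\subsection{Coherent categories and pretoposes}\label{ss:coherent}
The facts in this subsection can be found in \cite[\S\S A1.3--A1.4]{Elephant}. In a regular category, an arrow is a cover exactly when its image is the whole codomain. Covers are stable under pullbacks, composition and finite products, and $g$ is a cover whenever some $g\cdot f$ is. A cover is the coequaliser of its kernel pair, and a monic cover is invertible.

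For an object $X$ of a coherent category, put
\[
LX\coloneqq \Sub(X)^\op .
\]
We think of an element of $LX$ as the open complement of a closed subobject. Given $f\colon X\to Y$, taking preimages defines a homomorphism of distributive lattices $f^*\colon LY\to LX$, and taking images defines its \emph{right} adjoint $f_*$. In this notation,
\begin{equation}\label{eq:cover}
f \text{ is a cover} \iff \forall v\in LY\ (f^*v=0\Rightarrow v=0).
\end{equation}
The Frobenius law reads $f_*(u\vee f^*v)=f_*u\vee v$. Taking $u=0$ shows that $f_*f^*=\id$ when $f$ is a cover. Moreover, $f_*w=1$ is equivalent to $w=1$ by adjointness, so for every $f$ we have
\begin{equation}\label{eq:frob}
u\vee f^*v=1 \iff f_*u\vee v=1 .
\end{equation}

A \emph{pretopos} is a coherent category with disjoint finite coproducts in which every equivalence relation is a kernel pair. In a pretopos, the least subobject of any object is initial, and $X\to Z\leftarrow Y$ is a coproduct diagram exactly when it is a pair of complementary subobjects of $Z$. A \emph{pretopos embedding} is a full and faithful functor between pretoposes that preserves finite limits, finite coproducts and coequalisers of equivalence relations.

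\subsection{Frames and locales}
We write $OY$ for the frame of opens of a locale $Y$, and $f^*$ for the frame homomorphism of a localic map $f$. The frame of the terminal locale is the frame $\Omega$ of truth values. Every open of a product $Y_1\times Y_2$ is a join of \emph{rectangles} $\pi_1^*u_1\wedge\pi_2^*u_2$. Each $u\in OY$ determines a \emph{closed sublocale} of $Y$, given by $u\vee-\colon OY\to{\uparrow}u$.

Write $v\prec u$ if $\neg v\vee u=1$; equivalently, if some $w$ satisfies $w\wedge v=0$ and $w\vee u=1$. A frame is \emph{regular} if $u=\bigvee\{v\mid v\prec u\}$ for all $u$, and \emph{compact} if each directed set with join $1$ contains $1$. A locale is \emph{Hausdorff} if its diagonal is closed. We use two constructively valid facts.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} A compact locale is Hausdorff if, and only if, it is regular (\cite{Vermeulen}; see also \cite[Theorem~3.4.2]{Townsend}).
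\item\label{C2} $\CHLoc$ is a pretopos, its finite limits are those of the category of locales, and its subobjects are the closed sublocales (\cite[\S3.6]{Townsend} and \cite[Theorem~4.4]{KT}).
\end{enumerate}
By~\ref{C2}, sending an open to its closed sublocale is an isomorphism $OY\cong\Sub(Y)^\op$ for each $Y\in\CHLoc$, under which the two meanings of $f^*$ agree. Thus criterion~\eqref{eq:cover} applies to maps in $\CHLoc$, with $v$ ranging over opens.

\section{Filtral categories and the subobject functor}\label{s:functor}

\begin{definition}[\cite{MR,BKRT}]
An object $S$ of a coherent category is \emph{filtral} if the map $u\mapsto\{c\in\B(LS)\mid c\leq u\}$ is an order isomorphism from $LS$ onto the frame of ideals $\Idl(\B(LS))$. A \emph{filtral category} is a coherent category in which every object $X$ has a cover $S\repi X$ with $S$ filtral.
\end{definition}

If $S$ is filtral, then $LS$ is a compact frame in which each element is the directed join of the complemented elements below it.

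\begin{proposition}\label{p:regular}
For every object $X$ of a filtral category, $LX$ is a compact regular frame.
\end{proposition}

\begin{proof}
Take a cover $e\colon S\repi X$ with $S$ filtral. Since $e^*\dashv e_*$ and $e_*e^*=\id$, the lattice $LX$ has all joins, given by $\bigvee u_i=e_*(\bigvee e^*u_i)$. The map $e^*$ is an order embedding that preserves joins and finite meets. So $LX$ is isomorphic to a subframe of $LS$, and is therefore a compact frame.

Fix $u\in LX$ and let $I\coloneqq\{c\in\B(LS)\mid c\leq e^*u\}$, so that $e^*u=\bigvee I$. Each $c\in I$ satisfies $\neg c\vee e^*u=1$, whence by~\eqref{eq:frob}
\begin{equation}\label{eq:witness}
e_*(\neg c)\vee u=1 .
\end{equation}
As $e_*(\neg c)\wedge e_*c=e_*0=0$, it follows that $e_*c\prec u$ for all $c\in I$.

It remains to show that $u\leq\bigvee_{d\in I}e_*d$. Let $c\in I$. Applying $e^*$ to~\eqref{eq:witness} gives $e^*e_*(\neg c)\vee\bigvee I=1$, so by compactness $e^*e_*(\neg c)\vee d=1$ for some $d\in I$. Now use~\eqref{eq:frob} twice:
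\[
e^*e_*(\neg c)\vee d=1 \ \Longrightarrow\ e_*(\neg c)\vee e_*d=1 \ \Longrightarrow\ \neg c\vee e^*e_*d=1 .
\]
Thus $c\leq e^*e_*d$. Taking the join over $c\in I$ gives $e^*u\leq e^*(\bigvee_{d\in I}e_*d)$, and $e^*$ reflects the order.
\end{proof}

Let $\K$ be a filtral category. Each $f^*$ is a lattice homomorphism with a right adjoint, hence a frame homomorphism. By Proposition~\ref{p:regular} and~\ref{C1} we obtain a functor
\[
\F\colon\K\to\CHLoc,\qquad O(\F X)\coloneqq LX,\quad (\F f)^*\coloneqq f^* .
\]

\begin{lemma}\label{l:sub}
The functor $\F$ preserves and reflects covers. It preserves monomorphisms, and the induced maps $\Sub(X)\to\Sub(\F X)$ are order isomorphisms.
\end{lemma}

\begin{proof}
Criterion~\eqref{eq:cover} is the same condition for $f$ and for $\F f$. Next, let $m\colon U\mono X$ represent $u\in LX$. The subobjects of $U$ are the subobjects of $X$ contained in $U$, and the preimage along $m$ is the intersection with $U$. In other words, $m^*$ is $u\vee-\colon LX\to{\uparrow}u$, so $\F m$ is the closed sublocale determined by $u$. The claim follows from~\ref{C2}.
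\end{proof}

\section{Lifting and preservation of finite limits}\label{s:limits}

\begin{definition}[{\cite[\S4]{BKRT}}]
A filtral category $\K$
\begin{enumerate}[label=\textup{(\roman*)}]
\item is \emph{non-trivial} if the unique frame homomorphism $\Omega\to L\one$ is injective;
\item is \emph{compatibly filtral} if, whenever $S_1$ and $S_2$ are filtral, the projections induce an injective homomorphism of Boolean algebras
\[
\B(\Sub(S_1))+\B(\Sub(S_2))\to\B(\Sub(S_1\times S_2));
\]
\item has \emph{enough subobjects} if any parallel arrows $f,g$ with $f_*=g_*$ are equal, that is, if $\F$ is faithful.
\end{enumerate}
\end{definition}

In this section, $\K$ is a filtral category with these three properties.

\begin{lemma}\label{l:products}
For all $X_1,\dots,X_n\in\K$, with $n\geq0$, the comparison map $p\colon\F(\prod_iX_i)\to\prod_i\F X_i$ is a cover.
\end{lemma}

\begin{proof}
The case $n=0$ follows from non-triviality and~\eqref{eq:cover}. As covers are stable under products and composition, by induction it suffices to treat $n=2$.

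Suppose first that $X_1$ and $X_2$ are filtral. The projections induce a lattice homomorphism
\[
\kappa\colon\B(LX_1)+\B(LX_2)\to O(\F X_1\times\F X_2).
\]
Its image contains all rectangles with complemented sides, so every open $w$ is a join of elements $\kappa(b)$. Complementation gives a natural isomorphism $\B(\Sub(X))\cong\B(LX)$, so compatible filtrality says that $p^*\cdot\kappa$ is injective. If $p^*w=0$, then $\kappa(b)\leq w$ forces $b=0$, and therefore $w=0$. By~\eqref{eq:cover}, $p$ is a cover.

In general, take covers $e_i\colon S_i\repi X_i$ with $S_i$ filtral, and let $p'$ be the comparison map for $S_1,S_2$. Then $p\cdot\F(e_1\times e_2)=(\F e_1\times\F e_2)\cdot p'$ is a cover, hence so is $p$.
\end{proof}

\begin{lemma}[Lifting]\label{l:lifting}
Let $r_i\colon R\to\F X_i$, for $1\leq i\leq n$, be a jointly monic family in $\CHLoc$, with $n\geq 0$. There are arrows $f_i\colon E\to X_i$ from an object $E$ of $\K$, and a cover $e\colon\F E\repi R$, such that $r_i\cdot e=\F f_i$ for all $i$.
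\end{lemma}

\begin{proof}
Pull back the subobject $R\mono\prod_i\F X_i$ along the cover $p$ of Lemma~\ref{l:products}. By Lemma~\ref{l:sub}, the result is $\F m$ for some $m\colon E\mono\prod_iX_i$. Let the $f_i$ be the components of $m$, and let $e\colon\F E\to R$ be the pullback of $p$.
\end{proof}

\begin{proposition}\label{p:limits}
The functor $\F$ preserves finite limits.
\end{proposition}

\begin{proof}
Let $(\lambda_i\colon Z\to D_i)$ be the limit of a finite diagram $D$ in $\K$, and let $(r_i\colon R\to\F D_i)$ be the limit of $\F D$. We show that the comparison $k\colon\F Z\to R$, defined by $r_i\cdot k=\F\lambda_i$, is a monic cover.

Lifting the family $(r_i)$ gives arrows $f_i\colon E\to D_i$ and a cover $e$ with $r_i\cdot e=\F f_i$. The $\F f_i$ form a cone, so by faithfulness the $f_i$ do too. Hence $f_i=\lambda_i\cdot f$ for some $f\colon E\to Z$. Then $k\cdot\F f=e$, so $k$ is a cover.

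Lifting the kernel pair $(s,t)$ of $k$ gives arrows $a,b\colon E'\to Z$ and a cover $e'$ with $s\cdot e'=\F a$ and $t\cdot e'=\F b$. From $k\cdot\F a=k\cdot\F b$ we get $\F(\lambda_i\cdot a)=\F(\lambda_i\cdot b)$. By faithfulness $\lambda_i\cdot a=\lambda_i\cdot b$ for all $i$, so $a=b$. As $e'$ is epic, $s=t$, and thus $k$ is monic.
\end{proof}

\section{The pretopos embedding}\label{s:embedding}

\begin{theorem}[{\cite[Theorem~5.2]{BKRT}}]\label{t:embedding}
If $\K$ is a non-trivial compatibly filtral pretopos with enough subobjects, then $\F\colon\K\to\CHLoc$ is a pretopos embedding.
\end{theorem}

\begin{proof}
The functor $\F$ is faithful by hypothesis and preserves finite limits by Proposition~\ref{p:limits}. By Lemma~\ref{l:sub} it preserves least subobjects and complementary pairs of subobjects, hence finite coproducts. The coequaliser of an equivalence relation is a cover having that relation as its kernel pair. Since $\F$ preserves covers and kernel pairs, it preserves such coequalisers.

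For fullness, let $g\colon\F X\to\F Y$. Lifting the pair $(\id,g)$ gives $a\colon E\to X$ and $b\colon E\to Y$ such that $\F a$ is a cover and $g\cdot\F a=\F b$. By faithfulness, $b$ coequalises the kernel pair of $a$. As $a$ is a cover by Lemma~\ref{l:sub}, we have $b=f\cdot a$ for some $f\colon X\to Y$. Then $\F f\cdot\F a=g\cdot\F a$, and so $\F f=g$.
\end{proof}

\section{The essential image}\label{s:image}

Weak excluded middle asserts $\neg P\vee\neg\neg P$ for all propositions $P$. Under this principle, $\neg\neg$ is a lattice homomorphism $\Omega\to\B(\Omega)$. Say that a locale $Y$ has \emph{dense points} if $v=0$ whenever $y^*v=0$ for all points $y\colon\one\to Y$. Every spatial locale has dense points, so the next theorem contains \cite[Theorem~6.3]{BKRT}.

\begin{theorem}[$\WEM$]\label{t:image}
Let $\K$ be as in Theorem~\ref{t:embedding}, and suppose that $\one$ has all set-indexed copowers in $\K$. The essential image of $\F$ is closed under subobjects and quotients in $\CHLoc$, and contains every compact Hausdorff locale with dense points.
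\end{theorem}

We use a construction familiar from the theory of compactifications of frames, cf.~\cite{BM}. It does not require weak excluded middle.

\begin{lemma}\label{l:hom}
Let $Y,Z\in\CHLoc$. If there is a lattice homomorphism $h\colon OY\to OZ$ such that $h(v)=0$ implies $v=0$, then there is a cover $g\colon Z\repi Y$.
\end{lemma}

\begin{proof}
Put $g^*u\coloneqq\bigvee\{h(v)\mid v\prec u\}$. This map is monotone. It preserves finite meets, because $1\prec1$ and because $v\prec u$ and $v'\prec u'$ imply $v\wedge v'\prec u\wedge u'$.

Let $u=\bigvee_iu_i$, and consider the ideal $J\coloneqq\{w\in OY\mid h(w)\leq\bigvee_ig^*u_i\}$. It contains every $w\prec u_i$, so $u\leq\bigvee J$ by regularity. If $v\prec u$, compactness gives $w\in J$ with $\neg v\vee w=1$; then $v\leq w$, so $v\in J$. Hence $g^*u\leq\bigvee_ig^*u_i$, and $g^*$ is a frame homomorphism.

Finally, if $g^*u=0$ then every $v\prec u$ is $0$, so $u=0$. By~\eqref{eq:cover}, $g$ is a cover.
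\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:image}]
Closure under subobjects is Lemma~\ref{l:sub}. Given a cover $\F X\repi Y$, its kernel pair is a subobject of $\F X\times\F X\cong\F(X\times X)$, hence of the form $\F R$ with $R\mono X\times X$. As $\F$ is fully faithful and preserves finite limits, $R$ is an equivalence relation, and $Y\cong\F(X/R)$ by Theorem~\ref{t:embedding}. This proves closure under quotients.

Now let $Y\in\CHLoc$ have dense points. Let $T$ be its set of points, and put $C\coloneqq\coprod_T\one$ in $\K$. Complemented subobjects of an object of $\K$ correspond naturally to arrows from it to $\one+\one$. By the universal property of $C$, restriction along the coprojections is therefore an isomorphism of Boolean algebras $\B(LC)\cong\B(L\one)^T$. Also $L\one\cong\Omega$, because $\F\one$ is terminal. So we have a lattice homomorphism
\[
h\colon OY\to\B(\Omega)^T\cong\B(LC)\subseteq LC,\qquad v\mapsto(\neg\neg\,y^*v)_{y\in T}.
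\]
If $h(v)=0$, then $y^*v=0$ for all $y\in T$, and so $v=0$. By Lemma~\ref{l:hom}, $Y$ is a quotient of $\F C$.
\end{proof}

\section{The case of classical logic}\label{s:classical}

The following statement is proved in \cite[Corollary~7.6]{BKRT} under the further assumption that all compact Hausdorff locales are spatial, which classically amounts to the prime ideal theorem. Dense points are available without any choice principle.

\begin{corollary}[$\EM$]
Let $\K$ be a filtral pretopos with enough subobjects whose terminal object has exactly two subobjects and admits all set-indexed copowers. Then $\F\colon\K\to\CHLoc$ is full, faithful and essentially surjective.
\end{corollary}

\begin{proof}
The map $\Omega\to L\one$ is bijective, so $\K$ is non-trivial. A non-zero element of $\B(\Sub(S_1))+\B(\Sub(S_2))$ lies above the meet of two non-zero elements $A_1,A_2$ of the respective summands, so its image in $\Sub(S_1\times S_2)$ contains $A_1\times A_2$. Each $A_i\to\one$ has non-zero image and is thus a cover. Hence $A_1\times A_2\to\one$ is a cover, and $A_1\times A_2$ is non-zero. So $\K$ is compatibly filtral, and Theorems~\ref{t:embedding} and~\ref{t:image} apply.

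For a Boolean algebra $B$, let $\widehat B$ be the compact regular locale with frame $\Idl(B)$. Given $Y\in\CHLoc$, let $B$ be the Boolean algebra of $\neg\neg$-stable opens of $Y$. Lemma~\ref{l:hom}, applied to $v\mapsto{\downarrow}\neg\neg v$, gives a cover $\widehat B\repi Y$; this is the Gleason cover, cf.\ \cite[\S D4.6]{Elephant}. As $B$ is a quotient of the free Boolean algebra $F$ on its underlying set, $\widehat B$ is a subobject of $\widehat F$. Finally, $\widehat F$ has dense points: a non-zero Boolean term is satisfied by some assignment of its finitely many variables, and we may assign $0$ to all other variables. By Theorem~\ref{t:image}, the essential image of $\F$ contains $\widehat F$, hence $\widehat B$, and hence $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} B.~Banaschewski and C.~J.~Mulvey. Stone--\v{C}ech compactification of locales.~I. \emph{Houston J. Math.}, 6(3):301--312, 1980.

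\bibitem{BKRT} C.~Borlido, P.~Karazeris, L.~Reggio and K.~Tsamis. Filtral pretoposes and compact Hausdorff locales. arXiv:2306.11169. Statement numbers refer to the arXiv version.

\bibitem{CV} A.~Carboni and E.~M.~Vitale. Regular and exact completions. \emph{J. Pure Appl. Algebra}, 125:79--116, 1998.

\bibitem{HL} W.~He and M.~K.~Luo. A note on proper maps of locales. \emph{Appl. Categ. Structures}, 19:505--510, 2011.

\bibitem{Elephant} P.~T.~Johnstone. \emph{Sketches of an Elephant: A Topos Theory Compendium}, volumes 1 and 2. Oxford University Press, 2002.

\bibitem{KT} P.~Karazeris and K.~Tsamis. Regular and effective regular categories of locales. arXiv:2004.04404.

\bibitem{Lawvere} F.~W.~Lawvere. An elementary theory of the category of sets. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 52:1506--1511, 1964.

\bibitem{MakRey} M.~Makkai and G.~E.~Reyes. \emph{First Order Categorical Logic}. Lecture Notes in Mathematics 611, Springer, 1977.

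\bibitem{MaRe} J.~Marqu\`es and L.~Reggio. Poset-enriched pretoposes and compact ordered spaces. arXiv:2508.09944.

\bibitem{MR} V.~Marra and L.~Reggio. A characterisation of the category of compact Hausdorff spaces. \emph{Theory Appl. Categ.}, 35, 2020. arXiv:1808.09738.

\bibitem{Townsend} C.~F.~Townsend. \emph{Preframe Techniques in Constructive Locale Theory}. PhD thesis, Imperial College, London, 1996.

\bibitem{Vermeulen} J.~J.~C.~Vermeulen. Some constructive results related to compactness and the (strong) Hausdorff property for locales. In \emph{Category Theory (Como, 1990)}, Lecture Notes in Mathematics 1488, pages 401--409. Springer, 1991.

\end{thebibliography}

\end{document}
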